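\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pois}{Pois}
\title{Linear Hashing Rarely Overshoots the Poisson Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hash an arbitrary set of $m$ vectors into $n$ bins with a random $\F_2$-linear map, and let $\mu=m/n$. Kumar (2026) showed that a log-potential $\phi$ of the loads satisfies $\E[\phi]\le\Psi$, where $\Psi$ is the cumulant generating function of a centered Poisson variable. We strengthen this to $\E[\phi]+c\,\E[(\phi-\Psi)_+^2]\le\Psi$ for an absolute constant $c>0$. The new term has the following consequences.
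\begin{itemize}
\item \textbf{Expected loads.} For $m=n=2^\ell$ and a set of $\ell$ of density $1/2$, the worst-case expected max load of linear hashing \emph{equals} that of fully random hashing up to an additive $o(1)$. For all $\ell$, the gap is at most $1+o(1)$. The previous bounds were $1/2+o(1)$ along a subsequence and $3/2+o(1)$ in general.
\item \textbf{Concentration.} For $\mu\ge\log n$, with probability $1-\eps$ all loads are $\mu\pm O(\sqrt{\mu\log n}+\sqrt{\mu/\eps})$, and both terms are necessary. This improves the bound $O(\sqrt{(\mu/\eps)\log n})$ of Kumar and of Lund. We also show that $(1+o(1))n\log n$ balls cover all bins with probability $1-o(1)$, as in the coupon collector problem.
\end{itemize}
The proof uses the spectral gap of the Grassmann graph to charge every upward fluctuation of the potential to the slack in Kumar's inequality.
\end{abstract}

\section{Introduction}

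How far can the loads of a random linear map overshoot the values that the Poisson distribution predicts? Fix any $S\subseteq\F_2^u$ of size $m\ge1$, let $h:\F_2^u\to\F_2^\ell$ be a uniformly random linear map with $\ell\ge1$, and put $n\coloneqq2^\ell$ and $\mu\coloneqq m/n$. The load of bin $v$ is $L_v(S,h)\coloneqq|h^{-1}(v)\cap S|$. We keep this notation throughout.

If $S$ is linearly independent, the loads are those of fully random hashing. For general $S$ they are much harder to control. When $m=n$, Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{alon} bounded the expected max load by $O(\log n\log\log n)$. Jaber, Kumar, and Zuckerman \cite{jkz} obtained the optimal order $\log n/\log\log n$, and Bshouty \cite{bshouty} obtained the first two terms of the expansion. Most recently, Kumar \cite{kumar} came within an additive $3/2+o(1)$ of fully random hashing. His method also gives two-sided bounds when $\mu>\log n$.

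That work points out two remaining gaps. Its additive term never drops below $1/2$, and its two-sided bound is a factor $\sqrt{\log n}$ above the accompanying lower bound. We remove the additive term for half of all $\ell$, reduce it to $1$ for the rest, and close the second gap.

\subsection{A Self-Bounding Potential Inequality}

For $\lambda\in\R$, define
\[
\phi_\lambda(S,h)\coloneqq\log\Big(\frac1n\sum_{v}e^{\lambda(L_v(S,h)-\mu)}\Big),
\qquad \Psi\coloneqq\mu(e^\lambda-\lambda-1).
\]
The upper bounds of \cite{kumar} all come from the inequality $\E[\phi_\lambda]\le\Psi$. That inequality permits $\phi_\lambda$ to exceed $2\Psi$ with constant probability. Our main result (Theorem~\ref{thm:main}) is
\begin{equation}\label{eq:main}
\E[\phi_\lambda]+\frac1C\,\E\big[(\phi_\lambda-\Psi)_+^2\big]\le\Psi .
\end{equation}
Here $x_+=\max\{x,0\}$. Throughout the paper $C\coloneqq10^6$, a value we have not optimized.

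We use \eqref{eq:main} in two ways. First, $\phi_\lambda\ge0$, so the overshoot $(\phi_\lambda-\Psi)_+$ has order at most $\sqrt\Psi$. Second, if $S$ makes Kumar's inequality nearly tight, then the overshoot is far smaller still.

\subsection{Results}

\subsubsection{Expected Loads}

Let $L_r^+$ and $L_r^-$ be the average loads of the $r$ heaviest and the $r$ lightest bins. Let $T_r^+$ and $T_r^-$ be the corresponding Poisson Chernoff thresholds, defined in Section~\ref{sec:prelim}. Theorem~1 of \cite{kumar} states that $T_r^-\le\E[L_r^-]\le\E[L_r^+]\le T_r^+$. We add a penalty for crossing either threshold.

\begin{theorem}\label{thm:loads}
For every $S$ and every $1\le r<n$,
\[
\E[L_r^+]+\frac{\log(T_r^+/\mu)}{C}\,\E\big[(L_r^+-T_r^+)_+^2\big]\le T_r^+ .
\]
If $T_r^->0$, then also
\[
\E[L_r^-]-\frac{\log(\mu/T_r^-)}{C}\,\E\big[(T_r^--L_r^-)_+^2\big]\ge T_r^- .
\]
\end{theorem}

When $m=n$ and $r=1$, the coefficient of the penalty tends to infinity. Since the max load is an integer, this essentially lets us round the threshold down. Let $R_n$ be the expected max load when $n$ balls are placed independently and uniformly in $n$ bins.

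\begin{theorem}\label{thm:headline}
There are $b_\ell\in\{0,1\}$, with $b_\ell=0$ on a set of $\ell$ of natural density $1/2$, such that every $S$ of size $n=2^\ell$ satisfies
\[
\E\Big[\max_vL_v(S,h)\Big]\le R_n+b_\ell+o_\ell(1).
\]
Moreover, for every $\eps\in(0,1)$, the max load is at most $R_n+O(1/\eps)$ with probability at least $1-\eps$. Both error terms are uniform in $u$ and $S$.
\end{theorem}

A linearly independent $S$ has expected max load exactly $R_n$. So for the $\ell$ with $b_\ell=0$, Theorem~\ref{thm:headline} determines the worst case over $u$ and $S$ to within $o(1)$. The additive term in \cite[Theorem 2]{kumar} oscillates between $1/2$ and $3/2$. We do not know whether $b_\ell=0$ is possible for all $\ell$.

The second statement says that the max load is at most $R_n+O(1)$ with probability $0.99$. At this probability, the tail bounds of \cite{bshouty,kumar} leave an additive error of order $\log n/(\log\log n)^2$.

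\subsubsection{Concentration Bounds}

Dhar and Dvir \cite{dd} began the study of two-sided bounds for linear hashing. The best previous bounds over $\F_2$ are due to Lund \cite{lund} and Kumar \cite{kumar}; see Table~\ref{tab}. In both, the cost $\log n$ of controlling all bins is multiplied by the cost $1/\eps$ of the failure probability. We show that these costs add.

\begin{theorem}\label{thm:conc}
Let $1\le r<n$, $\mu\ge\log(n/r)$, and $\eps\in(0,1)$. For every $S$, with probability at least $1-\eps$, every set of $r$ bins has average load within
\[
\sqrt{2\mu\log(n/r)}+\tfrac13\log(n/r)+\sqrt{2C\mu/\eps}
\]
of $\mu$. In particular, with $\rho=r/n$, every such set receives a fraction
\[
\rho\pm O\Big(\rho\sqrt{\big(\log(1/\rho)+1/\eps\big)/\mu}\Big)
\]
of the balls.
\end{theorem}

\begin{table}[t]
\centering
\caption{Bounds on $\Delta=\max_v|L_v(S,h)-\mu|$ at failure probability $\eps$.}\label{tab}
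\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
&Regime&Bound on $\Delta$\\
\midrule
Lund \cite{lund}&$\mu\gtrsim(\log n)/\eps$&$O(\sqrt{(\mu/\eps)\log n})$\\
Kumar \cite{kumar}&$\mu>\log n$&$5\sqrt{(\mu/\eps)\log n}$\\
\textbf{This work}&$\mu\ge\log n$&$O(\sqrt{\mu\log n}+\sqrt{\mu/\eps})$\\
\midrule
Lower bound (Remark~\ref{rem:tight})&$\mu\ge\log n$, $\frac1{88\mu}<\eps<\frac1{44}$&$\Omega(\sqrt{\mu\log n}+\sqrt{\mu/\eps})$\\
\bottomrule
\end{tabular}
\end{table}

Take $r=1$. If $n\to\infty$ and $\mu=\omega(\log n)$, then with probability $1-o(1)$ all loads are within $(1+o(1))\sqrt{2\mu\log n}$ of $\mu$. This matches fully random hashing \cite{rs}, including the leading constant. The theorem is also an $\ell_\infty$ leftover hash lemma: for $\tau\in(0,1]$, all loads are $(1\pm\tau)\mu$ with probability $1-\eps$ once $\mu\gtrsim\tau^{-2}(\log n+1/\eps)$. The earlier requirement was $\mu\gtrsim\tau^{-2}\eps^{-1}\log n$.

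Finally, we locate the point at which every bin becomes occupied.

\begin{theorem}\label{thm:cover}
If $\mu>\log n+1$, then for every $S$,
\[
\Pr\big[h(S)\ne\F_2^\ell\big]\le\frac{2C\log(1+\mu)}{\mu-\log n-1}.
\]
\end{theorem}

Thus $n\log n+\omega(n\log\log n)$ balls cover all bins with probability $1-o(1)$. The leading term is optimal already for linearly independent $S$. The bounds of \cite{alon,jkz,lund,kumar} need $\omega(n\log n)$ balls to reach this probability.

\subsection{Proof Technique}

Following \cite{alon,jkz,kumar}, we view $h=h_0$ as the result of repeatedly merging pairs of bins. Let $h_i$ be the map $i$ merges before the end. Kumar's proof applies Jensen's inequality to a squaring recurrence from \cite{jkz}, which goes back to \cite{ghsz}. Each application loses some amount $\Lambda_i$, and these losses sum to at most $\Psi-\E[\phi_\lambda]$. We show that $\Lambda_i$ controls the fluctuations at level $i$.

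The difficulty is that the later merges amplify a fluctuation at level $i$ by $2^i$. To offset this, we use a fact that the recurrence ignores: one kernel can be built up in many different orders. Quantitatively, conditioning on an event of probability $\eps$ for $h_0$ changes the law of $h_i$ by at most $2^{-i}/\eps$ in $\chi^2$-divergence. This is a form of the known spectral gap of the Grassmann graph, which Rossman \cite{rossman} used to study thresholds for random subspaces.

We therefore condition on a large overshoot and bound the drift of each merge under the new measure, in the spirit of the transportation method \cite[Chapter 8]{blm}. Each merge contributes at most $1/\eps$, so we cannot afford to use all of them. We stop at some level and control the potential there by a Poincar\'e inequality. Since we may stop at many different levels, an overshoot that is both large and likely forces many of the $\Lambda_i$ to be large. Summing these charges gives \eqref{eq:main}.

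\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and $x_-=\max\{-x,0\}$. The centered loads average to zero, so $\phi_\lambda\ge0$ by Jensen's inequality.

\paragraph{Poisson Thresholds}
Let $D(t,\mu)\coloneqq t\log(t/\mu)-t+\mu$ and $\beta\coloneqq\log(n/r)$. As in \cite{kumar}, $T_r^+$ is the solution $t\ge\mu$ of $D(t,\mu)=\beta$. If $\mu>\beta$, then $T_r^-$ is the solution in $(0,\mu]$; otherwise $T_r^-=0$. We use the standard estimates
\begin{equation}\label{eq:thresholds}
T_r^-\ge\mu-\sqrt{2\mu\beta},\qquad T_r^+\le\mu+\sqrt{2\mu\beta}+\beta/3 .
\end{equation}
The first follows from $D(\mu-z,\mu)\ge z^2/(2\mu)$ for $0\le z\le\mu$. For the second, use
\[
D(\mu+z,\mu)\ge\lambda z-\mu(e^\lambda-\lambda-1)\ge\lambda z-\frac{\mu\lambda^2}{2(1-\lambda/3)}\qquad(0\le\lambda<3).
\]
With $s=\sqrt{2\beta/\mu}$, $\lambda=s/(1+s/3)$, and $z=\sqrt{2\mu\beta}+\beta/3$, the right side equals $\beta$.

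\paragraph{The Merging Chain}
For $J\ge0$, sample a uniformly random linear $h_J:\F_2^u\to\F_2^{\ell+J}$. For $i=J-1,\dots,0$, set $h_i\coloneqq\pi_ih_{i+1}$, where the $\pi_i:\F_2^{\ell+i+1}\to\F_2^{\ell+i}$ are independent, uniformly random linear surjections. Each $h_i$ is a uniformly random linear map. These laws are therefore consistent as $J$ grows, and they define an infinite Markov chain $h_0,h_1,\dots$. We take $h=h_0$.

\subsection{Earlier Levels Forget the Final Map}

The next lemma is the matrix form of the Grassmann spectral gap. We include a proof by Fourier analysis on matrices, a standard device in this setting \cite{kms}.

\begin{lemma}\label{lem:gap}
For every real function $g$, we have $\Var(\E[g(h_i)\mid h_{i+1}])\le\frac12\Var(g(h_i))$.
\end{lemma}

\begin{proof}
Put $d=\ell+i$, and expand $g=\sum_A\hat g(A)\chi_A$ over $A\in\F_2^{d\times u}$, where $\chi_A(h)=(-1)^{\operatorname{tr}(A^\top h)}$. Then $\chi_A(\pi_ih_{i+1})=\chi_{\pi_i^\top A}(h_{i+1})$.

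As $\pi_i^\top$ is injective, $\pi_i^\top A$ has the same row space as $A$. Its law is invariant under left multiplication by invertible matrices, so it is uniform among the $(d+1)\times u$ matrices with that row space. The number of $d\times u$ matrices with a given $k$-dimensional row space is $N_d(k)=\prod_{s=0}^{k-1}(2^d-2^s)$. Parseval's identity and Cauchy--Schwarz give
\begin{align*}
\Var(\E[g(h_i)\mid h_{i+1}])
&=\sum_{W}\frac1{N_{d+1}(\dim W)}\Big(\sum_{A:\ \operatorname{row}(A)=W}\hat g(A)\Big)^2\\
&\le\sum_{W}\frac{N_d(\dim W)}{N_{d+1}(\dim W)}\sum_{A:\ \operatorname{row}(A)=W}\hat g(A)^2,
\end{align*}
where $W$ ranges over subspaces of $\F_2^u$ with $1\le\dim W\le d$. Each ratio is at most $2^{-\dim W}\le1/2$.
\end{proof}

\begin{corollary}\label{cor:gap}\leavevmode
\begin{enumerate}
\item[(a)] For all real functions $g$ and $g'$, $\Var(g(h_i))\le2\,\E[(g(h_i)-g'(h_{i+1}))^2]$.
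\item[(b)] Let $\mathcal A$ be an event of probability $\eps>0$ determined by $h_0$, and let $w_i\coloneqq\Pr[\mathcal A\mid h_i]/\eps$. Then $\E[w_i]=1$ and $\Var(w_i)\le2^{-i}/\eps$. Every bounded $Z$ determined by $h_i,h_{i+1},\dots$ satisfies
\[
\E[Z\mid\mathcal A]=\E[w_iZ]\le\E[Z]+\sqrt{2^{-i}\Var(Z)/\eps}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:gap} and the law of total variance give $\Var(g(h_i))\le2\,\E[\Var(g(h_i)\mid h_{i+1})]$. Conditional expectation minimizes mean squared error, so (a) follows.

For (b), the Markov property gives $w_{i+1}=\E[w_i\mid h_{i+1}]$ and $\E[Z\mid\mathcal A]=\E[w_iZ]$. Since $\Var(w_0)\le1/\eps$, iterating Lemma~\ref{lem:gap} bounds $\Var(w_i)$. The last inequality is Cauchy--Schwarz for the covariance of $w_i$ and $Z$.
\end{proof}

\section{The Potential Function Bound}

We now prove \eqref{eq:main}, together with a companion bound that is stronger for small overshoots.

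\begin{theorem}\label{thm:main}
For every $S$ and every $\lambda\in\R$,
\begin{equation}\label{eq:quad}
\E\big[(\phi_\lambda(S,h)-\Psi)_+^2\big]\le C\big(\Psi-\E[\phi_\lambda(S,h)]\big)\le C\Psi .
\end{equation}
Furthermore, for every $x>0$,
\begin{equation}\label{eq:lin}
\Pr\big[\phi_\lambda(S,h)\ge\Psi+x\big]\le\frac{C\log(2+\Psi)}x .
\end{equation}
\end{theorem}

Let $\phi_i\coloneqq\phi_\lambda(S,h_i)$, computed with the $2^in$ bins and the mean load $2^{-i}\mu$ of $h_i$. Define
\[
Y_i\coloneqq\phi_i-2^{-i}\Psi,\qquad X_i\coloneqq Y_i-2Y_{i+1},\qquad
\Lambda_i\coloneqq-2^i\,\E[X_i],\qquad\Lambda\coloneqq-\E[Y_0].
\]
Then $X_i=\phi_i-2\phi_{i+1}$, and for every $j\ge0$,
\begin{equation}\label{eq:tele}
Y_0=\sum_{i<j}2^iX_i+2^jY_j .
\end{equation}
The first lemma recasts the arguments of \cite{jkz,kumar} for our chain.

\begin{lemma}\label{lem:square}
For all $i\ge0$ we have $\E[e^{X_i}\mid h_{i+1}]\le1$, $\Lambda_i\ge0$, and $\E[Y_i]\le0$. Also $\sum_{i\ge0}\Lambda_i\le\Lambda$.
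\end{lemma}

\begin{proof}
Fix $h_{i+1}$ and let $F(v)=\exp(\lambda(L_v(S,h_{i+1})-2^{-i-1}\mu))$. The kernel of $\pi_i$ is $\{0,z\}$ for a uniform nonzero $z$, and $e^{\phi_i}=\E_v[F(v)F(v+z)]$. The average of this expression over all $z$ is $(\E_vF)^2=e^{2\phi_{i+1}}$. Its value at $z=0$ is $\E_v[F^2]\ge(\E_vF)^2$. Its average over $z\neq0$ is thus at most $e^{2\phi_{i+1}}$, which is the first claim. Jensen's inequality then gives $\Lambda_i\ge0$.

By \eqref{eq:tele}, the sequence $2^j\E[Y_j]=\sum_{i<j}\Lambda_i-\Lambda$ is nondecreasing. It remains to show that its limit is at most $0$. From $\log(1+t)\le t$ we get
\[
2^j\phi_j\le\frac1n\sum_v\big(e^{\lambda L_v(S,h_j)}-1\big)-\lambda\mu .
\]
At most $m$ summands are nonzero, so the right side is bounded independently of $j$. It equals $\Psi$ when $h_j$ is injective on $S$, which fails with probability at most $m^2/(2^jn)$. Hence $\limsup_j2^j\E[\phi_j]\le\Psi$.
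\end{proof}

We next bound the effect of conditioning on each term of \eqref{eq:tele}. Both kinds of terms need truncation. For the increments, let $\theta(z)=2z$ for $z\le0$ and $\theta(z)=2\log(1+z)$ for $z\ge0$, and set
\[
\widetilde X_i\coloneqq\theta(e^{X_i/2}-1).
\]
This equals $X_i$ when $X_i\ge0$ and $2(e^{X_i/2}-1)$ otherwise. In both cases $\widetilde X_i\ge\max\{X_i,-2\}$.

\begin{lemma}\label{lem:step}
If $\mathcal A$ is an event of probability $\eps>0$ determined by $h_0$, then
\[
2^i\,\E[\widetilde X_i\mid\mathcal A]\le\min\big\{1/\eps,\ 2^{1+i/2}(\Lambda_i/\eps)^{1/4}\big\}.
\]
\end{lemma}

\begin{proof}
Let $Z=e^{X_i/2}-1$ and $\sigma^2=\E[Z^2]$. Lemma~\ref{lem:square} gives $\E[(1+Z)^2]\le1$, so $\E[Z]\le-\sigma^2/2$. Since $Z\ge X_i/2$, it follows that $\sigma^2\le-\E[X_i]=2^{-i}\Lambda_i$. By Corollary~\ref{cor:gap}(b),
\[
\E[Z\mid\mathcal A]\le-\frac{\sigma^2}2+\sigma\sqrt{2^{-i}/\eps}
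\le2^{-i}\min\Big\{\frac1{2\eps},\ \sqrt{\Lambda_i/\eps}\Big\}.
\]
The function $\theta$ is concave and increasing, and $\theta(z)\le2\min\{z,\sqrt z\}$ for $z\ge0$. The lemma follows from $\E[\theta(Z)\mid\mathcal A]\le\theta(\E[Z\mid\mathcal A])$.
\end{proof}

For the last term of \eqref{eq:tele}, we cap the positive values and compress the negative ones. Define
\[
G(t)\coloneqq\begin{cases}1-\sqrt{1-2t},&t\le0,\\ \min\{t,3\},&t\ge0,\end{cases}
\qquad G_j\coloneqq G(Y_j).
\]
For $t\le0$ we have $G(t)=t+G(t)^2/2$. Therefore, for all $t$,
\begin{equation}\label{eq:G}
\min\{t,3\}\le G(t)\le t+\tfrac12G(t)_-^2 .
\end{equation}

\begin{lemma}\label{lem:stop}
We have $\Var(G_j)\le14\cdot2^{-j}\Lambda_j$ and $\E[G_j]\le\frac12\Var(G_j)$. Consequently, if $\mathcal A$ is an event of probability $\eps>0$ determined by $h_0$, then
\[
2^j\,\E[G_j\mid\mathcal A]\le7\Lambda_j+\sqrt{14\Lambda_j/\eps}.
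\]
\end{lemma}

\begin{proof}
The function $G$ is nondecreasing and $1$-Lipschitz. Consider an interval whose negative and positive parts have lengths $d_1$ and $d_2$. Across it, $G$ increases by at most $\sqrt{2d_1}+\sqrt{3d_2}\le\sqrt{5(d_1+d_2)}$. So for all real $t$ and $z$,
\[
(G(t+z)-G(t))^2\le\min\{z^2,5|z|\}\le\frac{7z^2}{2+|z|}\le7(e^z-1-z).
\]
For $z\ge0$, the last step follows from the Taylor series. For $z=-d<0$, it is the standard inequality $e^{-d}\ge(2-d)/(2+d)$. Now Corollary~\ref{cor:gap}(a) and Lemma~\ref{lem:square} give
\[
\Var(G_j)\le2\,\E\big[(G(2Y_{j+1}+X_j)-G(2Y_{j+1}))^2\big]
\le14\,\E[e^{X_j}-1-X_j]\le14\cdot2^{-j}\Lambda_j .
\]

The second claim is trivial if $\E[G_j]\le0$. Otherwise $(G_j)_-^2\le(G_j-\E[G_j])^2$, and the claim follows from \eqref{eq:G} and $\E[Y_j]\le0$. The final claim is then Corollary~\ref{cor:gap}(b) with $Z=G_j$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:quad}]
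The second inequality holds because $\phi_\lambda\ge0$. For the first, we must show $\E[(Y_0)_+^2]\le C\Lambda$.

Fix an integer $a\ge0$. Let $x=2^a$, $\mathcal A=\{Y_0\ge x\}$, and $\eps=\Pr[\mathcal A]$, and assume $\eps>0$. We claim that on $\mathcal A$, for every $j\ge a$,
\[
x\le\sum_{i<j}2^i\widetilde X_i+2^jG_j .
\]
If $Y_j\le3$, the right side is at least $Y_0$, by \eqref{eq:tele} and \eqref{eq:G}. If $Y_j>3$, it is at least $-2\cdot2^j+3\cdot2^j\ge x$. This proves the claim.

Take expectations conditional on $\mathcal A$. Use the second bound of Lemma~\ref{lem:step} for $i<a$, its first bound for $a\le i<j$, and Lemma~\ref{lem:stop} for the last term. For every $j\ge a$, we get
\begin{equation}\label{eq:key}
x\le2\sum_{i<a}2^{i/2}(\Lambda_i/\eps)^{1/4}+\frac{j-a}\eps+7\Lambda_j+\sqrt{14\Lambda_j/\eps}.
\end{equation}
We use this to bound the sum over $a$ of $\eps x^2=4^a\Pr[Y_0\ge2^a]$. Each $a$ with $\eps>0$ falls into one of three cases.

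\emph{Case 1: the first term on the right of \eqref{eq:key} is at least $x/4$.} Rearranging gives
\[
(\eps x^2)^{1/4}\le8\sum_{i<a}2^{-(a-i)/2}\Lambda_i^{1/4}.
\]
Since $\sum_{k\ge1}2^{-k/2}<5/2$, H\"older's inequality gives
\[
\eps x^2\le8^4(5/2)^3\sum_{i<a}2^{-(a-i)/2}\Lambda_i .
\]
All such $a$ together contribute at most $8^4(5/2)^4\sum_i\Lambda_i\le20^4\Lambda$.

Outside Case 1, every integer $j\in[a,a+\eps x/4]$ satisfies $7\Lambda_j+\sqrt{14\Lambda_j/\eps}\ge x/2$. One of the two summands is then at least $x/4$, so
\begin{equation}\label{eq:window}
\Lambda_j\ge\min\{x/28,\ \eps x^2/224\}.
\end{equation}

\emph{Case 2: Case 1 fails and $\eps x\le8$.} Taking $j=a$ in \eqref{eq:window} gives $\eps x^2\le224\Lambda_a$. All such $a$ contribute at most $224\Lambda$.

\emph{Case 3: Case 1 fails and $\eps x>8$.} By \eqref{eq:window}, more than $\eps x/4$ indices $j$ satisfy $x\le28\Lambda_j$. Thus $\eps x^2\le4\cdot2^a\,|\{j:2^a\le28\Lambda_j\}|$. All such $a$ contribute at most
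\[
4\sum_j\ \sum_{a\ge0:\ 2^a\le28\Lambda_j}2^a\le4\sum_j56\Lambda_j\le224\Lambda .
\]

Combining the cases,
\[
\E\big[Y_0^2\,\mathbf 1_{Y_0\ge1}\big]\le4\sum_{a\ge0}4^a\Pr[Y_0\ge2^a]\le4(20^4+448)\Lambda .
\]
For the remaining range, Lemma~\ref{lem:stop} and $\E[G_0]\le3$ give
\[
\E\big[Y_0^2\,\mathbf 1_{0\le Y_0<1}\big]\le\E[(G_0)_+^2]\le\Var(G_0)+(\E[G_0])_+^2\le\tfrac52\Var(G_0)\le35\Lambda .
\]
The two bounds sum to at most $10^6\Lambda$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lin}]
Let $\mathcal A=\{Y_0\ge x\}$ have probability $\eps>0$. If $\eps\le1/(1+\Psi)$, then \eqref{eq:quad} gives $\eps x^2\le C\Psi\le C/\eps$. Hence $\eps x\le\sqrt C$, which suffices.

Otherwise let $j=\lceil3\log_2(1+\Psi)\rceil$, so that $2^j\ge(1+\Psi)^2/\eps$. With $w_i$ as in Corollary~\ref{cor:gap}(b), define the weight $q\coloneqq1/\max\{1,w_j\}$ and the number
\[
\delta\coloneqq\E[(1-w_j)_+]=\tfrac12\E|1-w_j|\le\tfrac12\sqrt{2^{-j}/\eps}\le\frac1{2(1+\Psi)} .
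\]
Then $qw_j=1-(1-w_j)_+$. So $\E[q\mid\mathcal A]=1-\delta\ge1/2$, and $\E[qY_0\mid\mathcal A]\ge x/2$.

We bound the same quantity from above using \eqref{eq:tele}. For $w\ge0$ and real $z$, Young's inequality gives
\[
wz\le(w\log w-w+1)+(e^z-1)\le(w-1)^2+(e^z-1).
\]
Let $i<j$. The weight $q\in[0,1]$ is determined by $h_j$, so Lemma~\ref{lem:square} and the Markov property give $\E[q(e^{X_i}-1)]\le0$. Therefore
\[
\E[qX_i\mid\mathcal A]=\E[qw_iX_i]\le\Var(w_i)\le2^{-i}/\eps .
\]
Since $\E[Y_j]\le0$ and $Y_j\ge-2^{-j}\Psi$, we also have
\[
\E[qY_j\mid\mathcal A]=\E[Y_j]-\E[(1-w_j)_+Y_j]\le2^{-j}\delta\Psi\le2^{-j-1}.
\]
Thus $x/2\le j/\eps+1/2$, and so $\eps x\le2j+1\le C\log(2+\Psi)$.
\end{proof}

\section{From the Potential to the Loads}

We extract loads from the potential as in \cite[Section 4]{kumar}, with the same choice of $\lambda$.

\begin{lemma}\label{lem:extract}
Let $1\le r<n$ and $\star\in\{+,-\}$. Suppose $t\coloneqq T_r^\star>0$, and set $\lambda=\log(t/\mu)$. Then $\lambda(L_r^\star-t)\le\phi_\lambda(S,h)-\Psi$ for every $h$.
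\end{lemma}

\begin{proof}
In the sum defining $\phi_\lambda$, keep only the $r$ bins that define $L_r^\star$. Convexity of the exponential gives $\phi_\lambda\ge\lambda(L_r^\star-\mu)-\log(n/r)$. Finally,
\[
\Psi+\log(n/r)=(t-\mu-\lambda\mu)+(\lambda t-t+\mu)=\lambda(t-\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loads}]
The function $f(z)=z+z_+^2/C$ is increasing, and \eqref{eq:quad} says that $\E[f(\phi_\lambda-\Psi)]\le0$. By Lemma~\ref{lem:extract}, $\E[f(\lambda(L_r^\star-T_r^\star))]\le0$. Here $\lambda>0$ for $\star=+$ and $\lambda<0$ for $\star=-$. Dividing by $|\lambda|$ gives the two inequalities.
\end{proof}

The next corollary holds for all $m$ and $n$.

\begin{corollary}\label{cor:moment}
For $1\le r<n$, we have $\E[(L_r^+-T_r^+)_+^2]\le CT_r^+/2$ and $\E[(T_r^--L_r^-)_+^2]\le C\mu/2$.
\end{corollary}

\begin{proof}
The second bound is trivial if $T_r^-=0$. In all other cases, Lemma~\ref{lem:extract} and \eqref{eq:quad} bound the expectation by $C\Psi/\lambda^2$. Taylor's theorem gives $\Psi\le\frac12\lambda^2\max\{\mu,\mu e^\lambda\}$, and $\mu e^\lambda=T_r^\star$.
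\end{proof}

We now use the integrality of the max load $M\coloneqq L_1^+$.

\begin{corollary}\label{cor:round}
Let $t=T_1^+$ and $\lambda=\log(t/\mu)$. If $\lambda\ge1$, then $\E[M]\le\lfloor t+\lambda^{-1/3}\rfloor+C\lambda^{-1/3}$.
\end{corollary}

\begin{proof}
Put $\eta=\lambda^{-1/3}\le1$ and $k=\lfloor t+\eta\rfloor$. We may assume $\E[M]>k$. Then $t-\E[M]<1$, and Theorem~\ref{thm:loads} gives $\E[(M-t)_+^2]\le C/\lambda$. Whenever $M\ge k+1$, we have
\[
M-t\ge(M-k-1)+\eta\ge\eta(M-k).
\]
As $M-k$ is an integer, $(M-k)_+\le(M-k)_+^2\le\eta^{-2}(M-t)_+^2$. Hence $\E[M]\le k+C/(\lambda\eta^2)=k+C\eta$.
\end{proof}

\section{Applications}

\subsection{Matching the Fully Random Max Load}

Let $m=n=2^\ell$, and write $t=t_\ell\coloneqq T_1^+$ and $\lambda=\log t$. Thus $t\log t-t+1=\ell\log2$. In particular $t\ge2$, $t\to\infty$, and $t=O(\ell)$. We need the following case of \cite[Lemma 5]{kumar}, whose short proof we recall.

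\begin{lemma}\label{lem:random}
$R_n\ge\lfloor t-\frac12-\lambda^{-1/2}\rfloor-o(1)$.
\end{lemma}

\begin{proof}
Take $\ell$ large, and put $\eta=\lambda^{-1/2}$ and $s=\lfloor t-\frac12-\eta\rfloor$. We have $s!\le e\sqrt s(s/e)^s$ and $D(t,1)-D(s,1)\ge(t-s)\log s$. Hence
\[
n\Pr[\pois(1)=s]\ge\frac{e^{D(t,1)-D(s,1)}}{e\sqrt s}\ge\frac{s^\eta}e=\omega(\log s).
\]
If the probability of an event on the loads is monotone in the number of balls, then it is at most twice the probability under independent Poisson loads \cite[Corollary 5.11]{mu}. So the fully random max load is below $s$ with probability at most $2\exp(-s^\eta/e)=o(1/s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:headline}]
For large $\ell$, Corollary~\ref{cor:round} and Lemma~\ref{lem:random} give $\E[M]\le R_n+b_\ell+o(1)$ with
\[
b_\ell\coloneqq\big\lfloor t+\lambda^{-1/3}\big\rfloor-\big\lfloor t-\tfrac12-\lambda^{-1/2}\big\rfloor\in\{0,1\}.
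\]
For the finitely many other $\ell$, set $b_\ell=1$ and absorb the bound $\E[M]\le t$ into the error term.

For large $\ell$, we have $b_\ell=0$ exactly when the fractional part of $t_\ell$ lies in $[\frac12+\lambda^{-1/2},1-\lambda^{-1/3})$. It therefore suffices to show that $(t_\ell)$ is equidistributed modulo $1$. By Fej\'er's theorem \cite[Chapter 1, Corollary 2.1]{kn}, a sequence $(f(\ell))$ is equidistributed if $f$ is differentiable, $f'(x)\to0$ monotonically, and $x|f'(x)|\to\infty$. Extend $t_\ell$ to real $\ell$ by its defining equation. Its derivative is $\log2/\log t_\ell$, which meets both conditions.

For the last statement, $\Psi=t-1-\log t\le t$, so $\log(2+\Psi)\le2\lambda$. Lemma~\ref{lem:extract} and \eqref{eq:lin} give
\[
\Pr[M\ge t+x]\le\Pr[\phi_\lambda\ge\Psi+\lambda x]\le2C/x .
\]
Take $x=2C/\eps$, and note that $t\le R_n+O(1)$ by Lemma~\ref{lem:random}.
\end{proof}

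\subsection{Concentration}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $\beta=\log(n/r)$ and $\Delta_r=\max\{L_r^+-\mu,\ \mu-L_r^-\}$. Every set of $r$ bins has average load within $\Delta_r$ of $\mu$. Since $\beta\le\mu$, \eqref{eq:thresholds} gives $T_r^+\le3\mu$. By \eqref{eq:thresholds} and Corollary~\ref{cor:moment},
\[
\E\big[(\Delta_r-\sqrt{2\mu\beta}-\beta/3)_+^2\big]
\le\E\big[(L_r^+-T_r^+)_+^2\big]+\E\big[(T_r^--L_r^-)_+^2\big]\le2C\mu .
\]
Markov's inequality gives the first statement. A set of $r$ bins with average load $L$ holds a fraction $\rho L/\mu$ of the balls, and $\beta\le\sqrt{\mu\beta}$. This gives the second.
\end{proof}

\begin{remark}\label{rem:tight}
For $r=1$, Theorem~\ref{thm:conc} is optimal up to an absolute constant in the following range. Let $m$ and $n$ be powers of two with $\mu\ge\log n$, let $\frac1{88\mu}<\eps<\frac1{44}$, and let $u$ be large enough. A linearly independent $S$ is hashed fully at random, so $\Delta_1=\Omega(\sqrt{\mu\log n})$ with probability $1-o_n(1)$ \cite{rs}. By \cite[Theorem 11]{kumar} with $\rho=1/n$, there is also a set $S$ of size $m$ for which $\Delta_1\ge\frac14\sqrt{\mu/(33\eps)}$ with probability at least $\eps$. The larger of these two bounds is $\Omega(\sqrt{\mu\log n}+\sqrt{\mu/\eps})$.
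\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take $\lambda=-\log\mu$, so that $\Psi=\mu\log\mu-\mu+1\le(\mu-1)^2$. An empty bin forces
\[
\phi_\lambda\ge\mu\log\mu-\log n=\Psi+(\mu-\log n-1).
\]
Now apply \eqref{eq:lin}, using $2+\Psi\le(1+\mu)^2$.
\end{proof}

\begin{thebibliography}{GHSZ02}
\bibitem[ADM+99]{alon} N. Alon, M. Dietzfelbinger, P. B. Miltersen, E. Petrank, and G. Tardos. Linear hash functions. \emph{J. ACM}, 46(5), 1999.
\bibitem[BLM13]{blm} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Bsh26]{bshouty} N. H. Bshouty. A note on second-order expected maximum-load bounds for binary linear hashing. arXiv:2605.18335, 2026.
\bibitem[DD22]{dd} M. Dhar and Z. Dvir. Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds. \emph{FOCS}, 2022.
\bibitem[GHSZ02]{ghsz} V. Guruswami, J. H{\aa}stad, M. Sudan, and D. Zuckerman. Combinatorial bounds for list decoding. \emph{IEEE Trans. Inform. Theory}, 48(5), 2002.
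\bibitem[JKZ25]{jkz} M. Jaber, V. M. Kumar, and D. Zuckerman. Linear hashing is optimal. \emph{STOC}, 2025.
\bibitem[KMS18]{kms} S. Khot, D. Minzer, and M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{FOCS}, 2018.
\bibitem[KN74]{kn} L. Kuipers and H. Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.
\bibitem[Kum26]{kumar} V. M. Kumar. Linear hashing is Poissonesque. arXiv preprint, October 2026.
\bibitem[Lun26]{lund} B. Lund. Two-sided linear hashing and quadratic density bounds for smooth lattice coverings. arXiv:2609.20351, 2026.
\bibitem[MU17]{mu} M. Mitzenmacher and E. Upfal. \emph{Probability and Computing}. Cambridge University Press, second edition, 2017.
\bibitem[Ros19]{rossman} B. Rossman. Thresholds in the lattice of subspaces of $(\F_q)^n$. arXiv:1910.00656, 2019.
\bibitem[RS98]{rs} M. Raab and A. Steger. ``Balls into bins'': a simple and tight analysis. \emph{RANDOM}, 1998.
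\end{thebibliography}

\end{document}
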